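\documentclass[12pt]{amsart}

\usepackage{amsthm}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title{An elementary distance bound \\ for $(t,n)$ knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 57M}
\keywords{Tunnel number, bridge number, curve complex}

\begin{abstract}
We give a short proof of the theorem of Johnson and Thompson that if a knot in $S^3$ has $n$ bridges with respect to an unknotted genus $t$ surface, then every splitting induced by $t$ unknotting tunnels has distance at most $2n+2t$. The proof uses only linking numbers and Morse functions on surfaces. With one more paragraph it improves the bound to $2t+2+\log_2 n$.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{Heegaard surface} for $S^3$ is a closed surface that cuts it into two handlebodies. For $n\geq 1$, a knot $K$ is $(t,n)$ if some genus $t$ Heegaard surface cuts $K$ into $n$ simultaneously boundary parallel arcs in each handlebody. The knot is $(t,0)$ if it lies in such a surface.

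Disjoint arcs $\tau_1,\dots,\tau_t$ with their ends on $K$ and their interiors off $K$ are \textit{unknotting tunnels} if the exterior of $K\cup\tau_1\cup\dots\cup\tau_t$ is a handlebody. The boundary $\Sigma$ of this handlebody is a genus $t+1$ Heegaard surface for the exterior of $K$. Write $d(\Sigma)$ for its distance in the sense of Hempel~\cite{hempel}.

\begin{Thm}
\label{boundthm}
Let $\Sigma$ be induced by $t\geq1$ unknotting tunnels for $K$. If $K$ is $(t,n)$ with $n\geq 1$, then $d(\Sigma)\leq 2n+2t$.
\end{Thm}

Johnson and Thompson~\cite{jt} proved this with the weaker conclusion that $K$ is $(t,0)$ or $d(\Sigma)\leq 2n+2t$. That form is trivially true when $n=0$ or $t=0$, so Theorem~\ref{boundthm} contains it. Kobayashi and Rieck~\cite{kr} and Tomova~\cite{tomova} later dealt with the $(t,0)$ alternative. Since there are tunnels of arbitrarily high distance~\cite{johnson:bridge,mms}, one obtains the application in~\cite{jt}:

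\begin{Coro}
\label{maincoro}
Given $n\geq 1$, some knot of tunnel number one fails to be $(1,n)$.
\end{Coro}

The proof in~\cite{jt} combines thin position with the theorem of Scharlemann and Tomova~\cite{st}, applied in an auxiliary closed manifold. Tomova's proof works in greater generality than ours, and draws on a theory of weakly incompressible surfaces in compression bodies. Li~\cite{li} and Johnson~\cite{johnson:flip,johnson:stable} gave other proofs of the Scharlemann--Tomova bound, and Johnson and Tomova~\cite{jtom} carried Johnson's method over to bridge surfaces. All of these arguments rest on the Rubinstein--Scharlemann graphic~\cite{rs}.

Our outline is Johnson's dichotomy between spanning and splitting. The \textit{large} sets below are a homological form of his ``mostly above'' and ``mostly below'', and a \textit{balanced} surface plays the role of a splitting level. Paying for a path in the curve complex with Euler characteristic is the idea of Hartshorn~\cite{hartshorn} and Bachman and Schleimer~\cite{bs}. Versions that count saddles or pairs of pants appear in~\cite{li,johnson:stable,ido}.

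The simplification comes from three changes. Spanning is excluded by a linking number computation, with no compressions. The graphic, and the Cerf theory behind it, are replaced by the flow of one vector field. Finally, we label the level curves in such a way that inessential curves need not be removed and no path has to be traced through the surface. As a result, incompressibility and strong irreducibility play no part, and the proof of Theorem~\ref{boundthm} quotes only textbook facts.

Section~\ref{balsect} produces a balanced surface and Section~\ref{ccsect} defines the labels. Section~\ref{bndsect} proves Theorem~\ref{boundthm} and Corollary~\ref{maincoro}, and ends with the logarithmic bound.

\section{Balanced Surfaces}
\label{balsect}

The surface $\Sigma$ cuts $S^3$ into handlebodies $V$ and $W$, where $V$ is a regular neighborhood of $\Gamma_0=K\cup\tau_1\cup\dots\cup\tau_t$ and $W$ is a regular neighborhood of a wedge of circles $\Gamma_1$. Identify the complement of these graphs with $\Sigma\times(0,1)$, and let $f:S^3\to[0,1]$ extend the second coordinate, with $f^{-1}(i)=\Gamma_i$ for $i=0,1$. The \textit{levels} are the surfaces $\Sigma_r=f^{-1}(r)$ for $0<r<1$, and $\Sigma=\Sigma_{1/2}$. We take the levels to be concentric tubes near each interior point of an edge. Every edge lies on a cycle, so its meridians are non-separating curves in the levels.

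A closed surface $F$ is in \textit{general position} if it misses the vertices of the two graphs, is transverse to their edges, and the critical points of $f$ on $F\setminus(\Gamma_0\cup\Gamma_1)$ are non-degenerate and lie in distinct levels. There are then finitely many of them. Any surface can be put in general position by a $C^1$-small perturbation.

\begin{Def}
A set $Z\subset S^3$ \textit{carries} $\Sigma_r$ if $H_1(Z\cap\Sigma_r)\to H_1(\Sigma_r)$ is onto. It is \textit{large} if it carries some level. A Heegaard surface for $S^3$ is \textit{balanced} if neither component of its complement is large.
\end{Def}

By the non-degeneracy of the intersection form, a set that carries $\Sigma_r$ meets every cycle in $\Sigma_r$ that is not null-homologous.

\begin{Lem}
\label{linklem}
Let $X$ and $Y$ be the handlebodies bounded by a genus $t$ Heegaard surface for $S^3$. If $X$ carries $\Sigma_r$ and $Y$ carries $\Sigma_{r'}$, then $r=r'$. In particular, the interiors of $X$ and $Y$ are not both large.
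\end{Lem}

\begin{proof}
Suppose, say, that $r<r'$. By Alexander duality, the first homology groups of the handlebodies $f^{-1}[0,r]$ and $f^{-1}[r',1]$ have bases that are dual under linking number. Their boundaries $\Sigma_r$ and $\Sigma_{r'}$ surject onto these groups. Hence there are cycles $\alpha_0,\dots,\alpha_t$ in $X\cap\Sigma_r$ and $\beta_0,\dots,\beta_t$ in $Y\cap\Sigma_{r'}$ with $\mathrm{lk}(\alpha_i,\beta_j)=\delta_{ij}$.

Push the $\beta_j$ slightly into the interior of $Y$. Since $H_1(X)$ has rank $t$, some non-trivial combination of the $\alpha_i$ bounds in $X$. This combination links none of the $\beta_j$, a contradiction. The last statement follows because an open set that carries one level also carries the nearby levels.
\end{proof}

\begin{Lem}
\label{sweeplem}
If $K$ is $(t,n)$ with $n\geq1$, then there is a balanced genus $t$ Heegaard surface $Q$ that crosses $K$ transversely in $2n$ points and has points of $\Gamma_1$ in both components of its complement.
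\end{Lem}

\begin{proof}
We use the usual sweep-out of a bridge position. Join a spine of each handlebody to its $n$ bridges by unknotted arcs, to get graphs $G_0$ and $G_1$. Their complement is a product whose slices $Q_s$, $0<s<1$, are genus $t$ Heegaard surfaces crossing $K$ transversely in $2n$ points. The handlebodies $X_s$ and $Y_s$ bounded by $Q_s$ shrink to $G_0$ as $s\to0$ and to $G_1$ as $s\to1$, respectively. After an isotopy fixing $K$, each $G_i$ passes through a point of $\Gamma_1$ and is transverse to $\Sigma$.

The set of $s$ for which the interior of $X_s$ is large is open. It contains all $s$ near $1$, since for these $Y_s\cap\Sigma$ lies in a union of small disjoint disks. Likewise, the set of $s$ for which the interior of $Y_s$ is large is open and non-empty. The two sets are disjoint by Lemma~\ref{linklem}, so some $s\in(0,1)$ lies in neither. Take $Q=Q_s$.
\end{proof}

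The surface $Q$ may be badly tangent to the levels, and an arbitrary perturbation could unbalance it. The next lemma chooses a perturbation that does not.

\begin{Lem}
\label{genlem}
If $K$ is $(t,n)$ with $n\geq1$, then there is a balanced genus $t$ Heegaard surface in general position that meets $K$ in $2n$ points.
\end{Lem}

\begin{proof}
Let $Q$ be given by Lemma~\ref{sweeplem}, with handlebodies $X$ and $Y$. Both $K$ and $\Gamma_1$ have points on both sides of $Q$. So there is a compact interval $J\subset(0,1)$ such that each level $\Sigma_r$ with $r\notin J$ contains a meridian of an edge on each side of $Q$, outside a fixed neighborhood of $Q$. Thus a handlebody bounded by a surface close to $Q$ can carry $\Sigma_r$ only if $r\in J$.

Consider the compact set of points of $Q\cap f^{-1}(J)$ at which $Q$ is tangent to a level. It is the disjoint union of closed sets $T_+$ and $T_-$, on which $\partial/\partial r$ points into $Y$ and into $X$, respectively. A partition of unity gives a vector field on $S^3$ that is transverse to $Q$, points into $Y$, and equals $\pm\partial/\partial r$ near $T_\pm$. Let $\phi_u$ be its flow.

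Choose a small $\eta>0$, and then a surface $F_0$ in general position that is sufficiently $C^1$-close to $Q$. The surfaces $F_u=\phi_u(F_0)$, $|u|\leq 2\eta$, are the slices of a product, and each crosses $K$ transversely in $2n$ points. Call their handlebodies $X_u$ and $Y_u$, so that $X_u$ grows with $u$. Then $X_{-\eta}$ lies in the interior of $X$, and $Y_\eta$ in the interior of $Y$. Hence neither $X_{-\eta}$ nor $Y_\eta$ is large.

Let $r\in J$. By compactness, any tangency of $F_u$ with $\Sigma_r$ is close to $T_+$ or $T_-$, where $\phi_u$ simply shifts the levels by $\pm u$. It therefore comes from a tangency of $F_0$ with $\Sigma_{r-u}$ or $\Sigma_{r+u}$. So $F_u$ has at most two tangencies with $\Sigma_r$, and they are non-degenerate. In other words, the coordinate $u$ is a Morse function on the part of $\Sigma_r$ in the product, with at most two critical points for each value. Given $r\in J$ and $|u|\leq\eta$, Morse theory \cite[\S3]{milnor} shows that for small $\epsilon>0$:
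\begin{enumerate}
\item[(a)] $X_{u+\epsilon}\cap\Sigma_r$ deformation retracts to $X_u\cap\Sigma_r$;
\item[(b)] up to homotopy, $X_u\cap\Sigma_r$ is obtained from $X_{u-\epsilon}\cap\Sigma_r$ by attaching at most two cells.
\end{enumerate}
Let $A$ and $B$ be the sets of $u\in[-\eta,\eta]$ for which $X_u$ and $Y_u$, respectively, are large.

\textit{The sets $A$ and $B$ are closed.} Suppose that $X_{u_i}$ carries $\Sigma_{r_i}$ and $u_i\to u$. We may assume that $r_i\to r\in J$. Given $\epsilon>0$, the projection of $X_{u_i}\cap\Sigma_{r_i}$ to $\Sigma_r$ lies in $X_{u+\epsilon}$ once $i$ is large. So $X_{u+\epsilon}$ carries $\Sigma_r$, and by (a) so does $X_u$. The argument for $B$ is symmetric.

\textit{They are disjoint.} If $X_u$ and $Y_u$ are both large, then by Lemma~\ref{linklem} they carry the same level $\Sigma_r$. Every cycle in $X_{u-\epsilon}\cap\Sigma_r$ misses $Y_u$, so it is null-homologous in $\Sigma_r$. By (b), the image of $H_1(X_u\cap\Sigma_r)$ in $H_1(\Sigma_r)$ has rank at most two. But $H_1(\Sigma_r)$ has rank $2t+2>2$.

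Since $-\eta\notin A$ and $\eta\notin B$, these disjoint closed sets do not cover $[-\eta,\eta]$. So there are values $u<v$ outside both. Perturb $F_{(u+v)/2}$ slightly into general position. Its handlebodies lie in $X_v$ and $Y_u$, so it is balanced.
\end{proof}

\section{The Curve Complex}
\label{ccsect}

The \textit{curve complex} of $\Sigma$ has a vertex for each isotopy class of essential simple closed curves, and an edge of length one for each pair of classes with disjoint representatives. Let $\mathbf V$ and $\mathbf W$ be the sets of vertices that bound disks in $V\setminus K$ and in $W$. The \textit{distance} of $\Sigma$ is $d(\Sigma)=d(\mathbf V,\mathbf W)$. In proving upper bounds we may assume that $D=d(\Sigma)$ is at least $2$.

\begin{Def}
The \textit{label} $\lambda(c)$ of a simple closed curve $c\subset\Sigma$ is $0$ if $c$ is inessential or lies in $\mathbf V\cup\mathbf W$. Otherwise
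\[
\lambda(c)=\min\{d(c,\mathbf V),\,D-1\}.
\]
\end{Def}

Note that non-zero labels of disjoint curves differ by at most one.

\begin{Lem}
\label{pantslem}
Suppose that curves $a,b,c$, not necessarily essential, bound a pair of pants in $\Sigma$. Then two of them have the same label. Moreover, if $\lambda(c)=0$ then $\lambda(a)=\lambda(b)$.
\end{Lem}

\begin{proof}
If no label is $0$, then the labels are three integers that pairwise differ by at most one, so two agree. Suppose that $\lambda(c)=0$. If $c$ is inessential, then $a$ and $b$ are parallel or both inessential, and we are done. So let $c\in\mathbf V\cup\mathbf W$.

If $\lambda(a)=0$, then since $D\geq2$, the curves $a$ and $c$ both bound disks in $V\setminus K$ or both bound disks in $W$. So does their band sum $b$, and thus $\lambda(b)=0$. The same holds with $a$ and $b$ exchanged. If neither label is $0$, then $a$ and $b$ are essential and disjoint from $c$. Both labels are then $1$ if $c\in\mathbf V$, and both are $D-1$ if $c\in\mathbf W$.
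\end{proof}

The following result is needed only for Corollary~\ref{maincoro}. It is due to Johnson~\cite{johnson:bridge}, and is also the genus two case of \cite[Theorem 3.1]{mms}.

\begin{Lem}
\label{highlem}
As $K$ ranges over knots in $S^3$ and $\Sigma$ over the surfaces induced by a single unknotting tunnel for $K$, the distance $d(\Sigma)$ is unbounded.
\end{Lem}

\section{Bounding Distance}
\label{bndsect}

We first count labels on an abstract surface.

\begin{Lem}
\label{countlem}
Let $P$ be a compact, connected, orientable surface with at least two boundary components, cut along curves into disks, annuli and pairs of pants. Suppose that these curves and the components of $\partial P$ are labeled so that:
\begin{enumerate}
\item the boundary of each disk has label $0$;
\item the two boundary curves of each annulus have the same label;
\item each pair of pants has at most two different labels, and if one boundary curve has label $0$ then the other two have the same label.
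\end{enumerate}
Then at most $1-\chi(P)$ different non-zero labels occur.
\end{Lem}

\begin{proof}
If some piece is a disk, then it adjoins an annulus or a pair of pants. Erase the curve between them. This produces a disk satisfying (1) or an annulus satisfying (2), and no non-zero label is lost. Repeat until no disks remain. There are then exactly $-\chi(P)$ pairs of pants.

Now start from one curve and build up $P$ one piece at a time, always adding a piece along a curve already present. We begin with one label. An annulus brings no new label, and a pair of pants brings at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{boundthm}]
Let $F$ be the surface given by Lemma~\ref{genlem}. Choose regular values $0<r_0<\dots<r_m<1$ of $f|_F$ with at most one critical value between consecutive ones. Take $r_0$ and $r_m$ so extreme that the parts of $F$ below $r_0$ and above $r_m$ consist of meridian disks of edges of $\Gamma_0$ and $\Gamma_1$. Remove the interiors of the $2n$ disks that meet $K$. What remains is a connected surface $P$ with $\chi(P)=2-2t-2n$.

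The curves $F\cap\Sigma_{r_i}$ cut $P$ into disks, annuli and pairs of pants. Project each curve to $\Sigma$ and give it its label $\lambda$. A disk surrounds a center tangency, or is a meridian disk of an edge not in $K$, so its boundary has label $0$. The ends of an annulus are isotopic in $\Sigma$.

A pair of pants is a neighborhood in $F$ of a figure eight in some critical level $\Sigma_r$. The two surfaces are orientable and are tangent at the vertex, so the figure eight also has a pair of pants neighborhood in $\Sigma_r$. The boundary curves of the two neighborhoods are the same up to isotopy in $\Sigma$. Thus Lemma~\ref{pantslem} gives condition (3), and Lemma~\ref{countlem} shows that at most $2n+2t-1$ non-zero labels occur.

It remains to see that each of $1,\dots,D-1$ occurs. Every $F\cap\Sigma_{r_i}$ contains a curve $c_i$ that is essential in $\Sigma_{r_i}$. Otherwise $F\cap\Sigma_{r_i}$ would lie in a union of disjoint disks in $\Sigma_{r_i}$. The complement of these disks is connected and carries $\Sigma_{r_i}$, so one side of $F$ would be large.

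We have $d(c_i,c_{i+1})\leq1$. Indeed, let $\Sigma_r$ be the intervening critical level, if there is one. Each of the two curves is isotopic to a circle component of $F\cap\Sigma_r$, or to a boundary curve of a thin neighborhood in $\Sigma_r$ of the figure eight, and all of these are disjoint.

The curve $c_0$ is a meridian of an edge of $\Gamma_0$, so it misses a meridian of a tunnel and $d(c_0,\mathbf V)\leq1$. The curve $c_m$ lies in $\mathbf W$, so $d(c_m,\mathbf V)\geq D$. Hence for each $k=1,\dots,D-1$ some $c_i$ has $d(c_i,\mathbf V)=k$. This curve is not in $\mathbf V\cup\mathbf W$, so its label is $k$. We conclude that $D-1\leq 2n+2t-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincoro}]
Use Lemma~\ref{highlem} to choose a knot $K$ and a tunnel with $d(\Sigma)>2n+2$. Theorem~\ref{boundthm} shows that $K$ is not $(1,n)$. In particular $K$ is non-trivial, so its tunnel number is exactly one.
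\end{proof}

The count above ignores the fact that the labels on $\partial P$ are at most $1$. Using it shows that $n$ grows exponentially with distance. Cho and McCullough~\cite{cm} established such growth for the classical bridge number of tunnel number one knots. We have not seen the following bound in the literature.

\begin{Thm}
Under the hypotheses of Theorem~\ref{boundthm},
\[
d(\Sigma)\leq 2t+2+\log_2 n.
\]
\end{Thm}

\begin{proof}
Keep the notation above, and erase curves as in Lemma~\ref{countlem} until no piece of $P$ is a disk. Every pair of pants satisfies
\[
2^{\lambda(a)}\leq 2^{\lambda(b)}+2^{\lambda(c)}.
\]
For if $\lambda(a)$ is strictly the largest label, then by Lemma~\ref{pantslem} the other two are equal and non-zero, and hence are $\lambda(a)-1$. If a remaining curve $c$ bounds a disk in $F$, then the pieces in that disk form a tree whose leaves are among the $2n$ disks meeting $K$. Induction on the tree, as in the standard bound for the Strahler number, gives $2^{\lambda(c)}\leq 2\cdot 2n$. So $\lambda(c)\leq L$, where $L=2+\lfloor\log_2 n\rfloor$.

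Now erase all the curves that are inessential in $F$. The rest cut $F$ into annuli and $2t-2$ pairs of pants. A new annulus is an old pair of pants with one boundary curve, of label at most $L$, capped off. If its other two labels differ, then one of them is at most $L$, and the other is at most $L+1$. Thus $\max\{\lambda,L+1\}$ takes one value on each annulus and at most two on each pair of pants. Since $F$ is connected, it takes at most $2t-1$ values in all. These include $L+1,\dots,D-1$, so $D\leq 2t+L$.
\end{proof}

\end{document}
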